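\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Irreducible $\W_{2,p}$-modules]{A short proof of the classification of irreducible $\W_{2,p}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c and Milas proved that the triplet vertex algebra $\W_{2,p}$, for odd $p\ge3$, has exactly $4p+\frac{p-1}{2}$ irreducible modules. We give a short proof of their theorem, including the explicit construction of the modules. It rests on one computation: a Virasoro singular vector in a Fock module, evaluated along a suitable curve, satisfies the hypergeometric equation. Their logarithmic constant term identity follows as a corollary.
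\end{abstract}

\maketitle

\section{Introduction}

The triplet algebras $\W_{q,p}$ of \cite{FGST} extend the Virasoro vertex algebras of minimal model central charge, and are basic examples of $C_2$-cofinite, irrational vertex algebras. In \cite{AM1}, Adamovi\'c and Milas described the structure of $\W_{2,p}$, classified its irreducible modules for $p=3$, and reduced the general case to a residue identity in five variables. They proved the identity and completed the classification in \cite{AM2}. The purpose of this note is to reach the same classification by a shorter route.

We begin with the statement; the notation is explained in Section \ref{sec-alg}. Let $h(t)=t(t-p+2)/(2p)$, and let $T$ be the union of the three arithmetic progressions of step one
$$T_0=\{0,\dots,\tfrac{p-3}2\},\qquad T_1=\{-2p,\dots,-1\},\qquad T_2=\{-\tfrac{3p}2,\dots,\tfrac p2-1\}.$$

\begin{theorem}[\cite{AM2}]\label{main}
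For odd $p\ge3$, the vertex algebra $\W_{2,p}$ has exactly $|T|=4p+\frac{p-1}2$ irreducible modules up to isomorphism, namely
$$X_t=\begin{cases}
L(c_{2,p},h(t)), & t\in T_0,\\
\W_{2,p}\cdot Qe^{t\alpha/p}, & t\in T_1,\\
\W_{2,p}\cdot e^{t\alpha/p}, & t\in T_2.
\end{cases}$$
The lowest weight of $X_t$ is $h(t)$. Its top component has dimension two if $t\in T_1$, $t<-p$, or if $t\in T_2$, $t<-p/2$, and has dimension one otherwise.
\end{theorem}

These are the modules $W_p(h)$ of \cite[Section 4]{AM2}, with the same generating vectors. The residue identity is not needed in our proof, but it is an easy by-product.

\begin{theorem}[\cite{AM2}]\label{ct}
For $k\ge0$ and odd $p\ge1$ there is a constant $\lambda_{k,p}\ne0$ such that
\begin{multline*}
\Res_{z_1,\dots,z_{2k+1}}\frac{\prod_{i<j}(z_i-z_j)^p}{(z_1\cdots z_{2k+1})^{(2k+1)p}}\prod_{i=1}^k\ln\Big(1-\frac{z_{2i}}{z_{2i-1}}\Big)\prod_{i=1}^{2k+1}(1+z_i)^t\\
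=\lambda_{k,p}\prod_{i=0}^{2k}\binom{t+ip/2}{(k+1)p-1}.
\end{multline*}
\end{theorem}

Two proofs of Theorem \ref{main} are known to us. In \cite{AM1,AM2} the lowest weights are found from logarithmic residues in three and five variables (see also \cite{CLWZ}). Irreducibility is deduced from the Virasoro decomposition of each module, which is obtained from fusion rules and modules for the doublet superalgebra. Tsuchiya and Wood \cite{TW} treat all $\W_{q,p}$, by means of deformed screening operators, twisted cycles and Jack polynomials. For recent work on the $\mathfrak{sl}_2$-symmetry of these algebras see \cite{MS,N}.

Our starting point is the same as that of \cite{AM2}: the derivation $G$ and the Virasoro generators of $\W_{2,p}$ found in \cite{AM1}, recalled in Theorem \ref{input}. Beyond this we use only standard facts on lattice vertex algebras and Zhu algebras, and the Chu--Vandermonde sum. No result of \cite{AM2} is used. A single statement about singular vectors, Proposition \ref{key}, gives both the possible lowest weights and the irreducibility of the $X_t$, so the Virasoro decomposition of $X_t$ never has to be determined. Uniqueness of the module with a given lowest weight is a dimension count.

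Several ingredients have earlier sources. The statement of Proposition \ref{key} is known from the theory of Jack polynomials: singular vectors are Jack polynomials of rectangular shape \cite{MY}, and these have an explicit specialization \cite{S}. It is used in that form in \cite{TW,RW}. We prove it directly from $L(n)u=0$. The differential equation in our proof is a BPZ equation \cite{BPZ}, and deriving a shift relation from such an equation is Teschner's method \cite{T}. For the singular vectors in $M(1)$, the recursion for its coefficients is one instance of the recursion found in \cite[Section 7]{AM2} by integration by parts. The idea of extracting a relation in the Zhu algebra from $G^2Qe^{-5\alpha}$, and of testing irreducibility against that relation, is due to Adamovi\'c and Milas.

\section{The vertex algebra $\W_{2,p}$}\label{sec-alg}

Let $p\ge3$ be odd, $\rho=(p-2)/2$, and $L=\Z\alpha$ with $\langle\alpha,\alpha\rangle=p$. For $t\in\C$ put $v_t=e^{t\alpha/p}$ and let $\F_t=M(1)\otimes v_t$ be the Fock module on which $\alpha(0)=t$. We call $t$ the \emph{charge}. The conformal vector
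$$\omega=\tfrac1{2p}\big(\alpha(-1)^2+(p-2)\alpha(-2)\big)\one$$
has central charge $c_{2,p}=1-3(p-2)^2/p$. The lowest weight of $\F_t$ is $h(t)$, and
\begin{equation}\label{hdiff}
h(\sigma)-h(t)=\frac{(\sigma-t)(\sigma+t-2\rho)}{2p}.
\end{equation}
A vector is \emph{singular} if it is killed by $L(n)$ for all $n\ge1$, and \emph{homogeneous} if it has a definite weight and charge. For homogeneous $u$ we write $Y(u,z)=\sum_j u_jz^{-j-1}$ and $u(k)=u_{\wt u-1+k}$, so that $u(k)$ lowers weights by $k$.

The space $M_t=\bigoplus_{m\in\Z}\F_{t+mp}$ is a module for the lattice superalgebra $V_L=M_0$ if $t\in\Z$, and a twisted module if $t\in\frac12+\Z$. In both cases it is an untwisted module for the even part $V_{2L}$. The modes $e^\alpha_i$, $i\in t+\Z$, anticommute. Define
$$Q=e^\alpha_0\quad(t\in\Z),\qquad G=\sum_{i>0}\frac1i\,e^\alpha_{-i}e^\alpha_i\quad(t\in\tfrac12\Z).$$
These operators preserve weights and raise charges by $p$ and $2p$ respectively. We have $Q^2=0$ and $QG=GQ$. Since $Y(e^\alpha,z)v_t=z^t\exp(\sum_{n\ge1}\alpha(-n)z^n/n)v_{t+p}$,
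\begin{equation}\label{Qv}
Qv_t\ne0\iff t<0\qquad(t\in\Z).
\end{equation}

The triplet algebra is
$$\W=\W_{2,p}=\Ker_{V_{2L}}Q\cap\Ker_{V_{2L}}e_0^{-2\alpha/p}.$$
It contains $\omega$, and its action on $M_t$, $t\in\Z$, commutes with $Q$. Let $K_t=\Ker_{M_t}Q$ for $t\in\Z$, and $K_t=M_t$ for $t\in\frac12+\Z$. For $n\ge1$ put
$$F^{(n)}=Qe^{-(2n+1)\alpha},\qquad H^{(n)}=G^nF^{(n)},$$
and write $F=F^{(1)}$, $H=GF$, $E=G^2F$. The vector $G^jF^{(n)}$ has charge $2(j-n)p$ and weight $(2n+1)((n+1)p-1)$.

The following is all that we take from \cite{AM1}; see Theorems 2.1, 2.2 and 3.1, Lemma 5.1 and Proposition 5.4 there. Part (ii) rests on the Feigin--Fuchs structure theory of Fock modules.

\begin{theorem}[\cite{AM1}]\label{input}\leavevmode
\begin{enumerate}
\item[(i)] $G$ restricts to a derivation of $\W$. On each $K_t$ it commutes with the Virasoro algebra and satisfies $[G,Y(u,z)]=Y(Gu,z)$ for $u\in\W$.
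\item[(ii)] The vectors $G^jF^{(n)}$, $n\ge1$, $0\le j\le2n$, are nonzero and singular. Together with $\one$ they generate $\W$ as a Virasoro module.
\end{enumerate}
\end{theorem}

Note that $GE=0$, because $h(4p)=6p+4$ exceeds $\wt E=6p-3$.

\section{Singular vectors in Fock modules}

We regard $u\in\F_\sigma$ as a polynomial in the variables $x_n=(-1)^{n-1}\alpha(-n)$, $n\ge1$, and define
$$\phi_u(t)=u\big|_{x_1=x_2=\cdots=t}.$$
Only the mode $\alpha(0)$ contributes to a matrix coefficient of a normally ordered product between two Fock vacua. Hence, for homogeneous $u\in V_{2L}$ of charge $\sigma$, the component of $Y(u,z)v_t$ along $v_{t+\sigma}$ is $\pm\phi_u(t)$ times a power of $z$. For $u\in M(1)$ and any $t\in\C$ we have $u(0)v_t=\phi_u(t)v_t$.

\begin{proposition}\label{key}
Let $u\in\F_\sigma$ be a nonzero singular vector of weight $h(\sigma)+N$, where $N\ge1$. There is a unique pair of positive integers $r,s$ with
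$$N=rs,\qquad \sigma=\rho+\frac{rp}2-s,$$
and for some constant $C\ne0$,
$$\phi_u(t)=C\prod_{i=0}^{r-1}\binom{t+ip/2}{s}.$$
\end{proposition}

\begin{proof}
Put $\tau=\sigma-\rho$ and $D_n=n\,\partial/\partial x_n$, so that $\alpha(n)=(-1)^{n-1}pD_n$. For $n\ge1$, with all summation indices positive,
\begin{equation}\label{Ln}
(-1)^nL(n)=\sum_{a}x_aD_{a+n}+\frac p2\sum_{a+b=n}D_aD_b+(\rho n-\tau)D_n.
\end{equation}

\emph{Step 1: $\phi_u\ne0$.} Give every $x_n$ degree one, and let $\bar u$ be the part of $u$ of highest degree. The first sum in \eqref{Ln} preserves degree and the other terms lower it, so the first sum kills $\bar u$. If the last variable occurring in $\bar u$ were $x_m$ with $m\ge2$, then $n=m-1$ would give $x_1D_m\bar u=0$, which is false. So $\bar u$ is a multiple of $x_1^N$, and $\phi_u$ has degree $N$.

\emph{Step 2: a differential equation.} Let $\kappa$ be $1$ or $-p/2$. These are the two solutions of $\kappa+\rho=p/(2\kappa)$. Let $R(y)$, $P_m$ and $P_{ab}$ be the values of $u$, $D_mu$ and $D_aD_bu$ at
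$$x_n=t+\kappa y^n\qquad(n\ge1).$$
With $\theta=y\,\partial/\partial y$, the chain rule and the weighted homogeneity of $u$ give
\begin{gather*}
\theta R=\kappa\sum_my^mP_m,\qquad \theta^2R=\kappa\sum_mmy^mP_m+\kappa^2\sum_{a,b}y^{a+b}P_{ab},\\
NR=t\sum_mP_m+\theta R.
\end{gather*}
Multiply the equation $(-1)^nL(n)u=0$ by $y^n$, evaluate, and sum over $n\ge1$. By \eqref{Ln},
\begin{align*}
0&=\frac p2\sum_{a,b}y^{a+b}P_{ab}+\sum_m\Big((\kappa+\rho)my^m-(\kappa+\tau)y^m+t\,\frac{y-y^m}{1-y}\Big)P_m\\
&=\frac p{2\kappa^2}\theta^2R-\Big(1+\frac\tau\kappa\Big)\theta R+\frac{y(N-\theta)R-(t/\kappa)\theta R}{1-y}.
\end{align*}
Clearing the denominator yields the hypergeometric equation
\begin{equation}\label{ode}
\theta\Big(\frac p{2\kappa^2}\theta-1-\frac{\tau+t}\kappa\Big)R=y\Big(\frac p{2\kappa^2}\theta^2-\frac\tau\kappa\theta-N\Big)R.
\end{equation}

\emph{Step 3: the integers $r$ and $s$.} The polynomial $R$ is nonzero, since $R(0)=\phi_u(t)$. Let its degree in $y$ be $r$ for $\kappa=1$, and $s$ for $\kappa=-p/2$. The highest power of $y$ in \eqref{ode} gives
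$$N=r\Big(\frac{rp}2-\tau\Big)=\frac2p\,s(s+\tau).$$
As $N>0$, the numbers $r$, $s$, $rp-\tau$ and $2s+\tau$ are positive. The last two both have square $2pN+\tau^2$, so they are equal. Thus $\tau=rp/2-s$ and $N=rs$. The pair is unique because the quadratic equation for $r$ has only one positive root.

\emph{Step 4: the product formula.} Take $\kappa=1$ and write $R=\sum_jR_jy^j$. Then \eqref{ode} reads
$$(j+1)(j+\gamma)R_{j+1}=(j-r)(j+\beta)R_j,\qquad \beta=\frac{2s}p,\quad\gamma=1-r-\frac2p(t+1-s).$$
So $R=\phi_u(t)\,{}_2F_1(-r,\beta;\gamma;y)$ over the field $\C(t)$. Since $R(1)=\phi_u(t+1)$, the Chu--Vandermonde sum gives
$$\frac{\phi_u(t+1)}{\phi_u(t)}=\prod_{j=0}^{r-1}\frac{\gamma-\beta+j}{\gamma+j}=\prod_{i=0}^{r-1}\frac{t+1+ip/2}{t+1+ip/2-s}.$$
The product of binomial coefficients in the statement satisfies the same relation. A rational function of period one is constant, so the formula follows.
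\end{proof}

\begin{corollary}\label{weights}
In Proposition \ref{key}, the weight of $u$ is $h(\sigma-rp)$, and $\sigma-rp\le-2$. The integer $r$ is odd if and only if $\sigma\in\Z$.
\end{corollary}

\begin{proof}
Substitute $\sigma=(r+1)p/2-1-s$, and use \eqref{hdiff} for the first claim.
\end{proof}

For $u=F$ the pair $(r,s)$ is $(1,3p-1)$, and for $u=H^{(n)}$ it is $(2n+1,(n+1)p-1)$. Writing $\phi_n=\phi_{H^{(n)}}$, we obtain
\begin{equation}\label{phi}
\phi_F(t)=C_0\binom t{3p-1},\qquad \phi_n(t)=C_n\prod_{i=0}^{2n}\binom{t+ip/2}{(n+1)p-1},
\end{equation}
with nonzero constants $C_0,C_n$. Replacing $i$ by $2n-i$ shows that
\begin{equation}\label{parity}
\phi_n(2\rho-t)=(-1)^n\phi_n(t).
\end{equation}
All zeros of $\phi_n$ lie in $\frac12\Z$. Put $\eps=1$ for $t\in\Z$ and $\eps=0$ for $t\in\frac12+\Z$. Then
\begin{equation}\label{zeros}
\phi_n(t)=0\iff-\frac{(2n-1+\eps)p}2\le t\le\frac{(2n+1+\eps)p}2-2.
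\end{equation}
In particular, $T$ is the set of zeros of $\phi_2$ with $t\le\rho$. By \eqref{hdiff}, $h$ is injective on $T$.

\begin{remark}
In \cite{AM1} the nonvanishing in Theorem \ref{input}(ii) is derived by induction from $H\ne0$, and $H\neq0$ is read off from the residue identity in three variables. That identity can be avoided there too. For $t=-p/2-1$ we have $h(t+2p)=h(t)$, and $Gv_t=\pm\nu\,v_{t+2p}$, where by partial fractions
$$\nu=\sum_{0\le j<p/2}\frac{(-1)^j}{p/2-j}\binom pj=\frac12\sum_{j=0}^p\frac{(-1)^j}{p/2-j}\binom pj=-\frac{p!}2\prod_{j=0}^p\frac1{j-p/2}.$$
Since $F(0)v_t=0$ for weight reasons, $H(0)v_t=-F(0)Gv_t=\pm\nu\,\phi_F(t+2p)v_t$. This is nonzero because $t+2p\notin\Z$.
\end{remark}

\section{The Zhu algebra of $\W_{2,p}$}

We recall some facts from \cite[Section 2]{Z}. For a vertex operator algebra $V$ and $u,w\in V$, with $u$ of definite weight, put
$$u\circ_jw=\sum_{i\ge0}\binom{\wt u}{i}u_{j+i}w.$$
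The vectors $u\circ_jw$ with $j\le-2$ span $O(V)$, and $\circ_{-1}$ induces the product of the Zhu algebra $A(V)=V/O(V)$. The class $x=[\omega]$ is central. The algebra $A(V)$ acts by $[u]\mapsto u(0)$ on the top component of any $\Z_{\ge0}$-graded module, and this gives a bijection between irreducible $\Z_{\ge0}$-graded $V$-modules and simple $A(V)$-modules. As in \cite{AM2}, all modules are understood to be $\Z_{\geq0}$-graded. We also use the standard formula (cf.\ \cite{W})
\begin{equation}\label{desc}
[L(-n)u]=(-1)^n\big((n-1)x+\wt u\big)[u]\qquad(n\ge1).
\end{equation}

Let $A=A(\W)$. Since $G$ is a derivation of $\W$ that preserves weights, it is a derivation of every product $\circ_j$. Hence it preserves $O(\W)$ and acts on $A$ as a derivation.

\begin{proposition}\label{zhu}\leavevmode
\begin{enumerate}
\item[(i)] $A$ is spanned over $\C[x]$ by $1,[E],[F],[H]$.
\item[(ii)] $[E]$, $[F]$ and $[H]$ act as zero on every one-dimensional $A$-module.
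\item[(iii)] $f(x)=0$ in $A$, where $f$ is the polynomial defined by $f(h(t))=\phi_2(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $n\ge2$ and $j=-(4n-5)p-2$. Comparing weights, we see that $F_ie^{-(2n-1)\alpha}=0$ for $i>j$, and that
$$F_je^{-(2n-1)\alpha}=\mu_ne^{-(2n+1)\alpha},\qquad\mu_n=\pm\phi_F(-(2n-1)p).$$
Here $\mu_n\ne0$ by \eqref{phi}. Applying $Q$, we get $F_iF^{(n-1)}=0$ for $i>j$ and
\begin{equation}\label{FF}
F\circ_jF^{(n-1)}=\mu_nF^{(n)}.
\end{equation}
So $F^{(n)}$ and all its images under powers of $G$ lie in $O(\W)$ for $n\ge2$. Now (i) follows from Theorem \ref{input}(ii) and \eqref{desc}.

(ii) The case $n=2$ shows that $F_iF=0$ for $i>-3p-2$, so $[F]^2=0$. Applying $G^4$ and $G^2$ gives $[E]^2=0$ and $[E][F]+2[H]^2+[F][E]=0$. The only scalar solution of these three equations is zero.

(iii) Let $j=-3p-2$ and $w=H\circ_jH$. This vector has charge zero, and its components have weight at most $15p-5=\wt H^{(2)}$. By Theorem \ref{input}(ii),
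$$w=CH^{(2)}+w',$$
where $C\in\C$ and $w'$ lies in the Virasoro module generated by $\one$ and $H$. Since $GE=0$, we have $G^2w'=0$, while by \eqref{FF}
$$G^2w=2E\circ_jE=\tfrac13G^4(F\circ_jF)=\tfrac13\mu_2G^4F^{(2)}\ne0.$$
Hence $C\ne0$. By \eqref{desc} there are polynomials $g_0,g_1$ such that $[w']=g_0(x)+g_1(x)[H]$ holds both in $A$ and in $A(M(1))$. In $A(M(1))$ we have $[w]=0$, and acting on $v_t$ gives
$$C\phi_2(t)+g_0(h(t))+g_1(h(t))\phi_1(t)=0.$$
Under $t\mapsto2\rho-t$ the first two terms are even and the third is odd, by \eqref{parity}. Therefore $g_1=0$ and $g_0=-Cf$. In $A$ both $[w]$ and $[H^{(2)}]$ vanish, so $0=[w']=-Cf(x)$.
\end{proof}

\begin{corollary}\label{upper}
Every irreducible $\W$-module has lowest weight $h(t)$ for some $t\in T$, and is determined up to isomorphism by its lowest weight.
\end{corollary}

\begin{proof}
By (i) and (iii), $A$ is finite-dimensional, and $x$ acts on a simple $A$-module as a root of $f$. The roots of $f$ are the numbers $h(t)$, $t\in T$. By (i), the algebra $B=A/(x-h(t))A$ has dimension at most four. If $B$ has a simple module of dimension at least two, then $B$ is the algebra of $2\times2$ matrices by Burnside's theorem, and has no other simple module. Otherwise all its simple modules are one-dimensional, and by (i) and (ii) there is at most one of them.
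\end{proof}

\section{Classification of irreducible $\W_{2,p}$-modules}

It remains to show that each $X_t$ is an irreducible $\W$-module of lowest weight $h(t)$.

\begin{proposition}\label{minimal}
For $t\in T_0$, the irreducible Virasoro module $L(c_{2,p},h(t))$ is a $\W$-module.
\end{proposition}

\begin{proof}
Consider the $\W$-module $K_t/QM_t$. For $a\in V_L$ and $w\in K_t$ we have $(Qa)_jw=Q(a_jw)$, so $\W\cap QV_L$ acts on it as zero. This subspace contains all $G^jF^{(n)}$ and their Virasoro descendants. Hence every Virasoro subquotient of $K_t/QM_t$ is a $\W$-module. By \eqref{Qv}, $v_t\in K_t$. Also $v_t\notin QM_t$, because $h(t-p)>h(t)$. So the class of $v_t$ generates a Virasoro module with quotient $L(c_{2,p},h(t))$.
\end{proof}

Now fix $t\in T_1\cup T_2$, with $\eps=1$ on $T_1$ and $\eps=0$ on $T_2$. In both cases
\begin{equation}\label{range}
-(3+\eps)p\le2t\le(1-\eps)p-2.
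\end{equation}
The vector $w=Q^\eps v_t\in K_t$ is nonzero and singular of weight $h(t)$, and $X_t=\W\cdot w$. The module $X_t$ is graded by charge, and its charges are among the numbers
$$\sigma_m=t+(\eps+2m)p\qquad(m\in\Z).$$
From \eqref{hdiff} and \eqref{range} we read off
\begin{equation}\label{ineq}
\begin{gathered}
h(t+2mp)>h(t)\quad(m<0),\qquad h(\sigma_m)>h(t)\quad(m\ge2),\\
h(\sigma_0)\le h(t).
\end{gathered}
\end{equation}

\begin{lemma}\label{top}
We have $u(k)w=0$ for all homogeneous $u\in\W$ and all $k>0$. Moreover,
\begin{align*}
F(0)w&=0,& H(0)w&=\phi_1(t)w,\\
E(0)w&=2\phi_1(t)Gw,& F(0)Gw&=-\phi_1(t)w.
\end{align*}
\end{lemma}

\begin{proof}
Let $u$ have charge $2mp$, and let $k\ge0$. If $m<0$, or if $m=0$ and $k>0$, then $u(k)v_t=0$ by \eqref{ineq}, so $u(k)w=0$. Applying $Q^\eps$ to $H(0)v_t=\phi_1(t)v_t$ gives the formula for $H(0)w$. If $m\ge2$, then $u(k)w$ has charge $\sigma_m$ and weight at most $h(t)$, so it vanishes by \eqref{ineq}. For the same reason $G^2w=0$.

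Let $m=1$. By Theorem \ref{input}(ii), $u=G^2a$ for a homogeneous $a\in\W$ of charge $-2p$. Since $a(k)w=0$ and $G^2w=0$, Theorem \ref{input}(i) gives
$$(Ga)(k)w=-a(k)Gw,\qquad u(k)w=-2G\,a(k)Gw=2G\,(Ga)(k)w.$$
For $k>0$ the last vector vanishes, because $Ga$ has charge zero. Taking $a=F$ and $k=0$ gives the two remaining formulas.
\end{proof}

\begin{proposition}\label{irred}
The module $X_t$ is irreducible of lowest weight $h(t)$. Its top component has basis $\{w\}$ if $\phi_1(t)=0$, and $\{w,Gw\}$ otherwise.
\end{proposition}

\begin{proof}
The module $X_t$ is spanned by the vectors $u(k)w$ with $u\in\W$ homogeneous and $k\in\Z$ \cite[Proposition 4.5.6]{LL}. By Lemma \ref{top} its lowest weight is $h(t)$ and its top component is $Aw$. By Proposition \ref{zhu}(i) and Lemma \ref{top}, $Aw$ has the stated basis, and every nonzero $A$-submodule of $Aw$ contains $w$.

Suppose that $X_t$ has a nonzero proper submodule. It cannot meet $Aw$, so its top component $U$ has weight $h'>h(t)$. Since $U$ is an $A$-module, $f(h')=0$. The vectors of $U$ are singular, and so are their components of fixed charge. Let $u\in X_t\cap\F_{\sigma_m}$ be a nonzero component of a vector of $U$.

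Assume first that $u\notin\C v_{\sigma_m}$. By Corollary \ref{weights}, $h'=h(t')$, where $t'=\sigma_m-rp\le-2$ and $r\equiv\eps\pmod2$. Then $\phi_2(t')=0$, so $t'\in T_1\cup T_2$. Also $t'\equiv t\pmod{2p}$. Distinct elements of $T_1\cup T_2$ are incongruent modulo $2p$, so $t'=t$, contradicting $h'>h(t)$.

Thus $u\in\C v_{\sigma_m}$, and so $h(\sigma_m)=h'>h(t)$ and $\phi_2(\sigma_m)=0$. We claim that $m=1$.
\begin{itemize}
\item If $m\ge2$, then $\sigma_m\ge(5+\eps)p/2$ by \eqref{range}, contradicting \eqref{zeros}.
\item The case $m=0$ is excluded by \eqref{ineq}.
\item If $m<0$ and $\eps=0$, then $\sigma_m<-3p/2$, contradicting \eqref{zeros}.
\item If $m<0$ and $\eps=1$, then $\sigma_m<0$, so $Qu\ne0$ by \eqref{Qv}. But $X_t\subset\Ker Q$.
\end{itemize}
It follows that $U=\C v_{\sigma_1}$. By Proposition \ref{zhu}(ii), $H(0)$ vanishes on $U$, that is, $\phi_1(\sigma_1)=0$. Then \eqref{zeros} gives $2\sigma_1\le(3+\eps)p-4$, whence
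$$\sigma_1+t=2\sigma_1-(2+\eps)p\le p-4<2\rho.$$
By \eqref{hdiff} this means $h'<h(t)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{minimal} and \ref{irred}, the $X_t$, $t\in T$, are irreducible modules with distinct lowest weights $h(t)$. By Corollary \ref{upper} there are no others. The dimensions of the top components follow from Proposition \ref{irred} and the case $n=1$ of \eqref{zeros}.
\end{proof}

\section{The logarithmic constant term identity}

\begin{proof}[Proof of Theorem \ref{ct}]
For $k=0$ the residue is $\binom t{p-1}$, so let $k\ge1$. On $V_L$ we have
$$G=-\Res_{z_1,z_2}\ln(1-z_2/z_1)\,Y(e^\alpha,z_1)Y(e^\alpha,z_2),$$
and
\begin{multline*}
Y(e^\alpha,z_1)\cdots Y(e^\alpha,z_{2k+1})e^{-(2k+1)\alpha}\\
=\frac{\prod_{i<j}(z_i-z_j)^p}{(z_1\cdots z_{2k+1})^{(2k+1)p}}\exp\Big(\sum_{n\ge1}\frac{\alpha(-n)}n\sum_iz_i^n\Big)\one.
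\end{multline*}
The substitution $\alpha(-n)\mapsto(-1)^{n-1}t$ turns the exponential into $\prod_i(1+z_i)^t$. So the residue in the theorem equals $(-1)^k\phi_k(t)$, and for $p\ge3$ the claim is \eqref{phi}.

Let $p=1$. The proof of Proposition \ref{key} is unchanged, and $H^{(k)}$ is singular because $G$ still commutes with the Virasoro algebra on $\Ker Q$ \cite[Theorem 2.1]{AM1}. We only need $H^{(k)}\ne0$. The modes $e^\alpha_i$ anticommute, those with $i>2k$ kill $v_{-2k-1}$, and $e^\alpha_{-m-1}v_m=\pm v_{m+1}$. Hence
$$G^kH^{(k)}=G^{2k}Qv_{-2k-1}=\pm\,e^\alpha_{-2k}e^\alpha_{-2k+1}\cdots e^\alpha_{2k}\,v_{-2k-1}=\pm v_{2k}\ne0.\qedhere$$
\end{proof}

\end{document}
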